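\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Rs}{R_k^{\mathrm{split}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random $k$-Fold Coverage for Every $k$:\\ Limit Law, Splitting, and Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-fold coverage of the flat torus by $n$ random balls, for an arbitrary sequence $k=o(n)$. We prove a single Gumbel law for this entire range, and a Poisson limit for the last uncovered regions. We then show that, at the moment it appears, the $k$-fold cover splits into $k$ disjoint covers with high probability if and only if $k=o(\log n)$, and we find the asymptotic splitting radius for all larger $k$. Finally, we locate the sharp thresholds for homological connectivity. They are separated when $k=o(\log n)$, and merge once $k$ reaches order $\log n$.
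\end{abstract}

\section{Introduction}
Place a ball of radius $r$ around each point of a random sample. How large must $r$ be before every point of the space lies in at least $k$ balls, and what does the cover look like at that moment? For constant $k$ these questions go back to the 1970s. In the applications behind them, however, $k$ grows with the sample size $n$. For example, uniform consistency of the $k$-nearest neighbor ($k$-NN) density estimator requires $k/\log n\to\infty$, and the lifetime of a sensor network working in shifts is proportional to the number of disjoint covers it contains. In this paper we allow every sequence $k=k(n)$ with $1\le k=o(n)$.

Let $\cP_n$ be a Poisson process of rate $n$ on $\T^d=\R^d/\mathbb Z^d$, where $d\ge2$. Let $B_r(x)$ be the closed ball, and set
\[
N_r(x):=|\cP_n\cap B_r(x)|,\qquad B_r^{(k)}:=\{x:N_r(x)\ge k\},\qquad R_k:=\min\{r:B_r^{(k)}=\T^d\}.
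\]
We write $\Lambda:=n\omega_dr^d$, with $\omega_d$ the volume of the unit ball. Let $\Lambda_*>k$ be the largest solution of
\begin{equation}\label{eq:center}
n\Lambda^{d-1}\Big(1-\frac k\Lambda\Big)^{2d-1}\,\frac{\Lambda^{k-1}e^{-\Lambda}}{(k-1)!}=1,
\end{equation}
and define $\alpha_*:=k/\Lambda_*$ and $\lambda(r):=(1-\alpha_*)(\Lambda-\Lambda_*)$. The ratio $\alpha_*$ tends to $0$ when $k=o(\log n)$, and to $1$ when $k/\log n\to\infty$.

Our first result is a {\bf limit law for every $k$} (Theorem \ref{thm:cover}),
\[
\prob(R_k\le r)=\exp\big(-\kappa_d(\alpha_*)e^{-\lambda(r)}\big)+o(1).
\]
The continuous function $\kappa_d$ joins the classical coverage constant of Hall and Janson, at $0$, to the Pickands constant of L\'evy's Brownian field, at $1$.

Our second result describes {\bf when a $k$-fold cover consists of $k$ covers}. Let $\Rs\ge R_k$ be the least radius at which $\cP_n$ can be partitioned into $k$ classes, each of whose balls cover $\T^d$. We prove (Theorem \ref{thm:split}) that
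\[
\lim_{n\to\infty}\prob(\Rs=R_k)=1\quad\Longleftrightarrow\quad k=o(\log n).
\]
For all larger $k$ we determine $\Rs$ to first order. In particular, if $k/\log n\to\infty$ then $(\Rs/R_k)^d$ converges to the optimal density of a covering of $\R^d$ by equal balls.

Our third result concerns {\bf homological connectivity} (Theorem \ref{thm:hom}). For $i\le d-2$, the $i$-th homology of $B_r^{(k)}$ stabilizes at $\lambda(r)=(d-i)\log\alpha_*+O(1)$. Thus all three problems change character when $k$ is of order $\log n$. The common reason is geometric. A point that is about to be $k$-covered already lies in $k-1$ balls. When $\alpha_*$ is small, these balls typically contain the whole uncovered region around the point. Otherwise, their boundaries cut through it.

\vspace{5pt}
{\noindent\bf Related work.} For constant $k$, the coverage threshold and its limit law come from the work of Flatto and Newman \cite{FN}, Hall \cite{Hall} and Janson \cite{Janson}. Reani and Bobrowski \cite{RB25}, whose paper is our starting point, used Morse theory to prove a Poisson limit for the last uncovered regions, again for constant $k$. For growing $k$, Penrose \cite{Pen} proved laws of large numbers for $R_k$; see \cite{DD} for $d=1$. To our knowledge, in dimensions $d\ge2$ no limit law covering the different rates of growth was available.

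There are related results on the \emph{largest} number of points in a moving window. Chan \cite{Chan} found its tail at a fixed multiple of the mean, using a local limit of the same kind as ours. See also \cite{BR} for Gaussian limits in density estimation, and \cite{Ots} for maximum degrees. Our proof of Theorem \ref{thm:cover} follows the double-sum method of Pickands \cite{Pick}, and our contribution there is a set of estimates that are uniform in $k$.

Deterministically, no multiplicity guarantees that a cover of the plane by unit discs splits into two covers \cite{PP}. For random discs and constant $k$, Balister, Bollob\'as, Sarkar and Walters \cite{BBSW} proved that $\Rs=R_k$ with high probability. The idea of obstructing a splitting by a few half-planes is theirs. Our variational formula for $\Rs$, and its proof by linear programming duality, are modeled on the work of McDiarmid and M\"uller \cite{MM} on chromatic numbers.

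Homological connectivity for $k=1$ was settled by Bobrowski \cite{Bob}, and thresholds for constant $k$ were conjectured in \cite{RB25}. From \cite{Bob} we take the strategy of showing that few critical points destroy cycles, and the use of the distance from a critical point to the facets of its simplex.

\section{Preliminaries}

\subsection{Morse theory for the $k$-NN distance function}
Let $f(x):=\min\{r:N_r(x)\ge k\}$ be the $k$-NN distance function, so that $B_r^{(k)}=\{f\le r\}$ and $R_k=\max f$. We call $\cV_r:=\{f>r\}$ the \emph{vacancy}. All radii below tend to zero, so local arguments take place in $\R^d$. Almost surely, $\cP_n$ is in general position, and distinct subsets of sizes $2,\ldots,d+1$ have distinct circumradii. Homology is taken over a field.

Given $c$ with $\rho=f(c)>0$, let $\cX$ be the set of points of $\cP_n$ on $\partial B_\rho(c)$, let $m=|\cX|$, and let $I$ be the number of points in the interior of this ball. Then $k-m\le I\le k-1$. We use the following facts from \cite[Theorems 1 and 2, and the proof of the latter]{RB24}; see \cite{RB25} for the torus.

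\begin{thm}\label{thm:morse}
The point $c$ is critical for $f$ exactly when it lies in the open simplex spanned by $\cX$, and its index is then $\mu=m+I-k$. In that case $H_*(\{f\le\rho\},\{f<\rho\})$ is concentrated in degree $\mu$, and is generated by relative cycles in an arbitrarily small neighborhood of $c$. Inclusions between sublevel sets that pass no critical value induce isomorphisms in homology.
\end{thm}

By the Mecke and Blaschke--Petkantschin formulas (see the proof of \cite[Proposition 4.1]{RB25}), the mean number of critical points with given $m$ and $I$, and with $n\omega_d\rho^d\in dt$, is
\begin{equation}\label{eq:palm}
C_{d,m}\,n\,t^{m-2}\,\frac{t^Ie^{-t}}{I!}\,dt .
\end{equation}
Under the associated Palm law, the interior points are i.i.d.\ uniform in the ball, and the exterior points form a Poisson process of rate $n$. The points of $\cX$ lie on a great $(m-2)$-sphere, with a joint density that is bounded relative to the uniform one. These three parts are independent.

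\subsection{Fences}
Fix a partition of $\mathbb S^{d-1}$ into $J$ sets of positive measure and angular diameter at most $\pi/6$. It defines $J$ cones at each point $x$. A \emph{$(\rho,g)$-fence} at $x$ is a set of $J$ points, one in each cone, at distances in $(\rho,\rho+g]$ from $x$.

\begin{lem}\label{lem:fence}
If $g\le\rho/10$, the open $\rho$-balls around a $(\rho,g)$-fence cover $\{y:3g\le|y-x|\le\rho\}$.
\end{lem}
\begin{proof}
Let $s=|y-x|$, and let $p$ be the fence point in the cone of $y$. Then
$|p-y|^2-\rho^2\le2\rho g+g^2-\sqrt3\rho s+s^2\le\rho(2.1g-0.73s)<0$.
\end{proof}

\subsection{Notations}
We write $a_n\approx b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if this ratio stays between two positive constants. Constants $c,C>0$ may change from line to line, and never depend on $n$ or $k$. We abbreviate ``with probability tending to one'' by w.h.p. Let $p_j(t):=t^je^{-t}/j!$ and $F_j(t):=\sum_{i\le j}p_i(t)$, both zero for $j<0$. For $\Lambda>k$ put
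\[
\alpha:=\frac k\Lambda,\quad \tau:=1-\alpha,\quad u:=\tau\sqrt\Lambda,\quad
\psi:=\frac{p_{k-1}(\Lambda)}\tau,\quad \ell:=\frac{\omega_d^{1/d}r}{u^2},\quad \Theta:=\psi\ell^{-d}.
\]
Thus $\Theta$ is the left-hand side of \eqref{eq:center}. We will see that $\psi$ approximates the probability that a given point is vacant, and that $\ell$ is the size of a cluster of vacant points. A star denotes the value at $\Lambda=\Lambda_*$.

\section{Main results}
Throughout, $d\ge2$ is fixed and $k=k(n)$ is any sequence with $1\le k=o(n)$.

\subsection{Phase transition for $k$-coverage}
We first define $\kappa_d$. Let $\nu:=\omega_d^{1/d-1}dt\,d\theta$ on $\R\times\mathbb S^{d-1}$, where $d\theta$ is the surface measure. For an integer $T\ge1$ and $z\in Q_T:=[-T/2,T/2]^d$, let
\[
E_z:=\{(t,\theta):-T\sqrt d\le t\le\ip z\theta\}.
\]
The number $v:=\nu(E_z)$ does not depend on $z$. For $a\in[0,1)$, let $Y_a(z)$ count the points in $E_z$ of a Poisson process with intensity $(1-a)^{-2}\nu$, and set $W_a(z):=a^{Y_a(z)}e^{v/(1-a)}$, with $0^0=1$. Set $W_1(z):=e^{G(E_z)-v/2}$, where $G$ is Gaussian white noise with control measure $\nu$. Finally,
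\begin{equation}\label{eq:kappa}
\kappa(a,T):=\E\sup_{z\in Q_T}W_a(z),\qquad \kappa_d(a):=\lim_{T\to\infty}T^{-d}\kappa(a,T).
\end{equation}

\begin{thm}\label{thm:cover}
The limit in \eqref{eq:kappa} exists, and $\kappa_d:[0,1]\to(0,\infty)$ is continuous. Moreover,
\[
\lim_{n\to\infty}\ \sup_{r>0}\Big|\prob(R_k\le r)-\exp\big(-\kappa_d(\alpha_*)e^{-\lambda(r)}\big)\Big|=0 .
\]
\end{thm}

For constant $k$ we have $\Lambda_*=\log n+(d+k-2)\log\log n-\log(k-1)!+o(1)$. Comparing with the known limit law for $k=1$ \cite{Hall,Janson} identifies
\[
\kappa_d(0)=\frac1{d!}\bigg(\frac{\sqrt\pi\,\Gamma(1+d/2)}{\Gamma((d+1)/2)}\bigg)^{d-1}.
\]
The law is therefore fully explicit for all $k=o(\log n)$. We do not know a closed form for $\kappa_d(a)$ when $a>0$.

\subsection{A Poisson-process limit in the critical window}
For constant $k$, the last uncovered regions correspond to the local maxima of $f$ \cite{RB25}. In general, \eqref{eq:palm} shows that the mean number of local maxima above $r_*$ is of order $(1-\alpha_*)^{-2d}$, which diverges when $k/\log n\to\infty$. We therefore keep one maximum from each cluster. Call $c$ a \emph{peak} if it maximizes $f$ over $B_{5r_*}(c)$.

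\begin{thm}\label{thm:poisson}
Suppose that $\alpha_*\to a$, and let $\lambda_0\in\R$. The point process $\sum_{\text{peaks }c}\delta_{(c,\lambda(f(c)))}$, restricted to $\T^d\times(\lambda_0,\infty)$, converges in distribution to a Poisson process with intensity $\kappa_d(a)e^{-\lambda}\,dc\,d\lambda$.
\end{thm}

\subsection{Splitting into $k$ covers}
Let $\cF$ be the class of bounded, compactly supported Borel functions $\varphi\ge0$ on $\R^d$ such that $\sum_{p\in S}\varphi(p)\ge1$ whenever the unit balls around a locally finite set $S$ cover $\R^d$. For $\beta\ge0$ define
\[
\sigma(\varphi,\beta):=\inf_{y>0}\frac{\omega_d(\beta+y)}{\int(1-e^{-y\varphi})},\qquad
\sigma_d(\beta):=\sup_{\varphi\in\cF}\sigma(\varphi,\beta).
\]
Let $\vartheta_d$ be the least density of a covering of $\R^d$ by unit balls. Recall that $\vartheta_d>1$, and that $\vartheta_2=2\pi/\sqrt{27}$ (see \cite{Rogers}).

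\begin{thm}\label{thm:split}\leavevmode
\begin{enumerate}
\item[(a)] We have $\prob(\Rs=R_k)\to1$ if and only if $k=o(\log n)$.
\item[(b)] There is $c_d>0$ such that splitting and coverage have the same sharp threshold for $k\le c_d\log n$. That is, $\prob(\Rs\le r)$ tends to $1$ if $\lambda(r)\to\infty$, and to $0$ if $\lambda(r)\to-\infty$.
\item[(c)] If $(\log n)/k\to\beta\in[0,\infty)$, then $n\omega_d(\Rs)^d/k\to\sigma_d(\beta)<\infty$ in probability. For $\beta=0$ we have $\sigma_d(0)=\vartheta_d$, and $(\Rs/R_k)^d\to\vartheta_d$ in probability.
\end{enumerate}
\end{thm}

\subsection{Topological conclusions}
Let $\cH^{(k)}_{i,r}$ be the event that the inclusion induces an isomorphism $H_i(B_s^{(k)})\to H_i(\T^d)$ for every $s\ge r$.

\begin{thm}\label{thm:hom}
Let $k>d$ and $0\le i\le d-2$, and let $w(n)\to\infty$. Then
\[
\lim_{n\to\infty}\prob(\cH_{i,r}^{(k)})=
\begin{cases}
1&\lambda(r)=(d-i)\log\alpha_*+w(n),\\
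0&\lambda(r)=(d-i)\log\alpha_*-w(n).
\end{cases}
\]
For $i=d-1$ and $i=d$ the same holds with $\lambda(r)=\pm w(n)$.
\end{thm}

For constant $k$ these are the thresholds predicted in \cite[Conjecture 3.7]{RB25}. As $k$ grows, their spacing $\log(1/\alpha_*)$ shrinks. Once $k\ge c\log n$, all of them lie in the critical window for coverage.

\section{Proofs}

\subsection{Poisson estimates}
\begin{lem}\label{lem:center}
For large $n$ the root $\Lambda_*$ exists, $u_*^2\asymp\log(n/k)$, $\Lambda_*\asymp k+\log n$, and $\log(1/\alpha_*)=O(\log u_*)$. If $|\lambda(r)|\le\sqrt{u_*}$, then $\Lambda\approx\Lambda_*$, $\tau\approx\tau_*$ and $\Theta\approx e^{-\lambda(r)}$.
\end{lem}
\begin{proof}
By Stirling's formula,
\begin{equation}\label{eq:stirling}
\Theta\asymp\frac nk\,\alpha^{3/2}u^{2d-1}e^{-\Lambda(\tau+\alpha\log\alpha)},\qquad
\frac{u^2}2\le\Lambda(\tau+\alpha\log\alpha)\le u^2 .
\end{equation}
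Also $\max(k,u^2)\le\Lambda\le\max(2k,4u^2)$, so that $1/\alpha\le2+4u^2$. At $u=1$ we have $\Theta\asymp n/k\to\infty$, while $\Theta\to0$ as $\Lambda\to\infty$. This gives the first assertions. For the last one, note that $\frac{d}{d\Lambda}\log\Theta=-\tau(1+O(u^{-2}))$, and that both $\Lambda/\Lambda_*$ and $\tau/\tau_*$ equal $1+O(|\lambda|/u_*^2)$.
\end{proof}

Since $\alpha_*/\tau_*^2=k/u_*^2$, we see that $\alpha_*\to0$ exactly when $k=o(\log n)$, and $\alpha_*\to1$ exactly when $k/\log n\to\infty$. The events in our theorems are monotone in $r$, so when $\lambda$ or $w$ diverges we may assume that it does so slowly enough for Lemma \ref{lem:center} to apply.

Call a sequence $(n,k,r)$ \emph{admissible} if $r\to0$, $\Lambda>k$ and $u\to\infty$. This holds when $|\lambda|\le\sqrt{u_*}$. Changing $k$ by a bounded amount (keeping $k\ge1$) preserves admissibility, and changes $\tau$ and $\ell$ by factors $1+o(1)$. Lemmas \ref{lem:tail}--\ref{lem:two} hold for all admissible sequences. We will also use the elementary bound
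\begin{equation}\label{eq:pj}
p_j(t)\le\alpha^{k-1-j}e^{-\tau(t-\Lambda)}p_{k-1}(\Lambda),\qquad j\le k-1,\quad t\ge\Lambda .
\end{equation}

\begin{lem}\label{lem:tail}
For integers $j\ge0$ and $0\le b\le\Lambda$, define $\gamma(j,b)$ by
\[
F_{k-1-j}(\Lambda-b)=\psi\,\alpha^je^{\tau b}\,\gamma(j,b).
\]
Then $\gamma\le Cu$, and $\gamma\le C$ if $b\le\Lambda/2$. Moreover, $\gamma(j,b)\to1$ in each of two cases: (i) $k\to\infty$, $b=O(\tau^{-2})$ and $j-b=O(\tau^{-1})$; (ii) $\alpha\to0$, $b=O(1)$ and $j=0$. In particular, $\prob(x\in\cV_r)\approx\psi$.
\end{lem}
\begin{proof}
The identity $p_i(t)=\alpha^{-i}e^{-\tau t}p_i(\alpha t)$ gives
\[
\gamma(j,b)=\sum_{l\ge0}\tau\alpha^l\,\frac{p_{k-1-j-l}(k-\alpha b)}{p_{k-1}(k)} .
\]
The denominator is of order $k^{-1/2}$ and the numerators sum to at most one, so $\gamma\le C\tau\sqrt k\le Cu$. If $b\le\Lambda/2$, every numerator is $O(k^{-1/2})$, and the weights $\tau\alpha^l$ sum to one. In case (i) we have $1/\tau=o(\sqrt k)$. By the local central limit theorem the ratios tend to one for $l=O(1/\tau)$, and such $l$ carry almost all the weight. In case (ii) only $l=0$ matters, and that ratio is $e^{\alpha b}(1-b/\Lambda)^{k-1}\to1$. For $j=b=0$, every subsequence has a further subsequence in one of the two cases.
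\end{proof}

\subsection{Phase transition for $k$-coverage, and the Poisson limit}
Fix $T$, and put $R=T\sqrt d$. We call $B_{r-R\ell}(0)$ the \emph{core}, and $S:=B_{r+R\ell}(0)\setminus B_{r-R\ell}(0)$ the \emph{shell}. For $z\in Q_T$, the count $N_r(\ell z)$ is the number of points in the core plus $Y(z):=|\cP_n\cap S\cap B_r(\ell z)|$. The mean $b$ of $Y(z)$ does not depend on $z$. Let $M:=\min_{Q_T}Y$ and $W:=\alpha^Me^{\tau b}$. Conditioning on the shell gives, for $j\ge0$,
\begin{equation}\label{eq:cube}
\prob\Big(\min_{\ell Q_T}N_r<k-j\Big)=\psi\,\alpha^j\,\E\{W\gamma(M+j,b)\}.
\end{equation}

\begin{lem}\label{lem:one}
If $\alpha\to a$, then $\E W$ and $\E\{W\gamma(M,b)\}$ both converge to $\kappa(a,T)<\infty$. Hence, for every admissible sequence, $\E W\le C$ and \eqref{eq:cube} is at most $C\psi\alpha^j$, with $C=C(T)$.
\end{lem}
\begin{proof}
Write the points of the shell as $p=(r+t\ell)\theta$, with $|t|\le R$. The pairs $(t,\theta)$ form a Poisson process with intensity $(1+o(1))\tau^{-2}\nu$. Uniformly in $z\in Q_T$,
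\begin{equation}\label{eq:flat}
|p-\ell z|=r+\ell\big(t-\ip z\theta+o(1)\big).
\end{equation}
In particular, $\tau^2b\to v$.

\vspace{3pt}\noindent\underline{The case $a<1$:} The process of pairs converges in total variation. For any $\eps>0$ and large $n$, \eqref{eq:flat} places $M$ between the two variables $\min_z|\{(t,\theta):t\le\ip z\theta\pm\eps\}|$. Shifting $t$ by $\eps$ changes the law of the limiting process by $O(\eps)$ in total variation. Hence $M$ converges in law to $\min Y_a$. Since $W$ and $\gamma$ are bounded, Lemma \ref{lem:tail} gives the claim. (If $a=0$, only $M=0$ contributes.)

\vspace{3pt}\noindent\underline{The case $a=1$:} Let $Z(z):=\tau(b-Y(z))$. Then
\[
\log W=-\frac{\log\alpha}{\tau}\sup Z+b(\tau+\log\alpha)=(1+o(1))\sup Z-\frac v2+o(1).
\]
By \eqref{eq:flat} and the central limit theorem, the finite-dimensional laws of $Z$ converge to those of the continuous field $G(E_z)$. We control the supremum by chaining.

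Let $j_1$ be the largest integer with $2^{j_1/2}\le1/\tau$. For $j<j_1$, let $D_j$ be the largest absolute increment of $Z$ between a point of the grid of mesh $2^{-j-1}$ in $Q_T$ and a nearest point of the grid of mesh $2^{-j}$. Each increment is $\tau$ times a difference of two independent centered Poisson variables with parameters at most $C2^{-j}\tau^{-2}$. Let $D_{j_1}$ be the largest oscillation of $Z$ on a cell of the finest grid. Each oscillation is at most $\tau$ times a Poisson variable with bounded mean. Therefore
\[
\E\exp(2^{j/2}D_j)\le C2^{dj},\qquad j\le j_1 .
\]
It follows that $\E D_j\le C(1+j)2^{-j/2}$. This is summable, so $\sup Z$ converges in law to $\sup_zG(E_z)$.

Next, fix $j_0$ with $\sum_{j\ge j_0}2^{-j/2}\le1/4$. By H\"older's inequality, $\E\exp(4\sum_{j\ge j_0}D_j)\le C$. Also $\E e^{4Z(z)}\le C$ at each point of the grid of mesh $2^{-j_0}$. Thus $\E e^{2\sup Z}\le C$, and $W$ is uniformly integrable. Finally, $\tau(M-b)$ is tight, so $\gamma(M,b)\to1$ in probability.
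\end{proof}

\begin{lem}\label{lem:two}
The probability that $\cV_r$ meets both $x+\ell Q_1$ and $y+\ell Q_1$, where $|x-y|=t\ell\le4r$, is at most $C\psi e^{-ct}$.
\end{lem}
\begin{proof}
Take cores and shells around $x$ and $y$, with $T=1$. Let $\Lambda-b'$ be the mean number of points in the intersection of the cores. Let $P_x$ count the points in the core of $x$ that lie outside both the core and the shell of $y$. Its mean $q$ satisfies $q\ge(ct-C)\tau^{-2}$. Let $M_x$ be the minimum, over $z\in x+\ell Q_1$, of the number of points of the two shells in $B_r(z)$. Define $P_y$ and $M_y$ in the same way.

The variables $P_x$, $P_y$ and $(M_x,M_y)$ are independent. The variable $M_x$ is a copy of $M$ plus an independent Poisson variable of mean $b'-q-b$, so $\E\alpha^{M_x}=e^{-\tau(b'-q)}\E W$. We apply Lemma \ref{lem:tail} to the intersection of the cores, with $j=\max(P_x+M_x,P_y+M_y)$, and bound this maximum from below by the average. With $\bar\gamma=\sup_j\gamma(j,b')$, the Cauchy--Schwarz inequality bounds our probability by
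\[
\psi\bar\gamma\,e^{\tau b'}\,\E\alpha^{(P_x+P_y)/2}\,\E\alpha^{(M_x+M_y)/2}
\le C\psi\bar\gamma\,e^{\tau q-2(1-\sqrt\alpha)q}
=C\psi\bar\gamma\,e^{-(1-\sqrt\alpha)^2q}.
\]
Now $(1-\sqrt\alpha)^2\ge\tau^2/4$. Also $\bar\gamma\le C$ unless $b'>\Lambda/2$. In that case $t\ge cu^2$, and the factor $\bar\gamma\le Cu$ is absorbed by the exponential.
\end{proof}

In particular, for a grid $\mathbb L\subset\T^d$ with mesh $\approx\ell$,
\begin{equation}\label{eq:pairs}
\sum_{x,y\in\mathbb L,\ |x-y|\le4r}\prob(x,y\in\cV_r)\le C\Theta .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:cover} and \ref{thm:poisson}]
Suppose that $\alpha_*\to a$, and let $\lambda(r)=\lambda$ be fixed. Let $D$ be a cube of side $L$, where $L\to0$ and $L/r\to\infty$, and put $q_n:=\prob(\cV_r\cap D\ne\emptyset)/(\Theta L^d)$. Approximate $D$ from inside and outside by unions of cubes of side $T\ell$, each made of $T^d$ cubes of side $\ell$, and apply the Bonferroni inequalities.

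Consider pairs of small cubes lying in different large cubes. By Lemma \ref{lem:two}, those within distance $4r$ contribute at most $C\psi T^{d-1}$ per large cube, with $C$ independent of $T$. The other pairs are independent, and contribute $O(\Theta^2L^{2d})$ in total. Lemma \ref{lem:one} now gives
\[
T^{-d}\kappa(a,T)-C/T\le\liminf q_n\le\limsup q_n\le T^{-d}\kappa(a,T).
\]
Hence the limit $\kappa_d(a)$ exists, it is finite, and $q_n\to\kappa_d(a)$. The same argument, using only the centers of the large cubes, gives $\kappa_d(a)\ge T^{-d}(1-Ce^{-cT})$. This is positive for large $T$.

Divide $\T^d$ into blocks of side $L\approx\sqrt{r_*}$, and trim a margin of width $2r_*$ from each. For a trimmed block $D$, let $X_D:=\lambda(\max_Df)$. We have shown that $\prob(X_D>\lambda)\approx\kappa_d(a)e^{-\lambda}L^d$ for every $\lambda$. For fixed $\lambda_1$ and large $n$, the variables $\min(X_D,\lambda_1)$ are i.i.d. Thus the block centers, marked by $X_D$, converge to the Poisson process in Theorem \ref{thm:poisson}.

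Let $\lambda(r)=\lambda_0$. By Lemma \ref{lem:one} and a union bound, w.h.p.\ $\cV_r$ has no point within $10r_*$ of a block boundary, and no block has two vacant points more than $5r_*$ apart. Local maxima of $f$ have distinct values. So on this event the peaks above $r$ are exactly the maximizers of $f$ in the blocks with $X_D>\lambda_0$. This proves Theorem \ref{thm:poisson}, and shows that $\prob(R_k\le r)\to\exp(-\kappa_d(a)e^{-\lambda_0})$.

Every $a\in[0,1]$ occurs as a limit. Indeed, choose $k$ and $\Lambda$ with $k/\Lambda\to a$ and $u\to\infty$, and define the rate $n$ by \eqref{eq:center}. Then $k=o(n)$ by \eqref{eq:stirling}, and $\Lambda=\Lambda_*$ since $\Theta$ is decreasing when $u$ is large. If $a_j\to a$, applying the limit just proved to a diagonal sequence shows that $\kappa_d(a_j)\to\kappa_d(a)$. Theorem \ref{thm:cover} follows by passing to subsequences. The convergence is uniform in $r$ because the limiting distribution function is continuous.
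\end{proof}

\subsection{Splitting for small $k$}
Here we prove Theorem \ref{thm:split}(b) and the ``if'' part of (a). We refer to the $k$ classes as colors. Near a poorly covered point, most colors receive one ball that contains the point well inside it, together with a fence. The few remaining colors are supplied by Helly's theorem.

In case (a) we fix $\lambda=\lambda(r)$. In case (b) we let $\lambda\to\infty$ slowly; the other half of (b) follows from $\Rs\ge R_k$. We use a constant $\eps>0$, small in terms of $d$, and a constant $\alpha_0>0$, small in terms of $\eps$ and $d$. By Lemma \ref{lem:center}, we may choose $c_d$ so that $\alpha\le\alpha_0$.

\vspace{5pt}\noindent{\bf Step 1: Thin points.} Let $h:=r/\Lambda$, and let $\mathbb G$ be a grid of mesh $\asymp h$ that comes within $h$ of every point. Then
\[
|\mathbb G|\le C\Theta/p_{k-1}(\Lambda)\le C\Theta e^\Lambda .
\]
Seen from $x\in\mathbb G$, the \emph{depth} of $p\in\cP_n$ is $(r-|p-x|)/h$. Let $N(x,s)$ be the number of points of depth at least $s$, and let $j(x,s):=k-N(x,s)$. A \emph{scale} is a power of two between $s_0$ and $s_1$. Here $s_0\ge2/\eps^2$ is a fixed power of two, and $s_1$ is the power of two in $(\eps^2\Lambda/2,\eps^2\Lambda]$. Note that $k\le\eps^2s_1$.

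We say that $x$ is \emph{$s$-thin} if $N(x,\eps s)<k+\eps s$. It is then thin at all larger scales. The points of depth at least $\eps s$ have mean number at least $\Lambda-d\eps s$, and those of depth in $[\eps s,s)$ have mean number at most $ds$. Hence, for $j\ge1$,
\begin{equation}\label{eq:thin}
\prob\big(x\text{ is $s$-thin},\ j(x,s)=j\big)\le e^{d\eps s}p_{k-j}(\Lambda)\sum_{l<j+\eps s}\frac{(ds)^l}{l!}
\le\frac{p_{k-1}(\Lambda)}\eps\Big(\frac\alpha\eps\Big)^{j-1}e^{\delta s},
\end{equation}
where $\delta:=\eps(2d+\log(1/\eps))$. Here we used \eqref{eq:pj}, and bounded the sum by $\eps^{-j-\eps s}e^{\eps ds}$. At the top scale we use $F_m(t)\le z^{-m}e^{-t(1-z)}$, with $z=\eps^3$ and $m\le2\eps s_1$, to get
\begin{equation}\label{eq:top}
\prob(x\text{ is $s_1$-thin})\le e^{-\Lambda+6\delta s_1}.
\end{equation}

We say that $x$ is \emph{$s$-regular} if each cone at $x$ contains at least $c_1s$ points at distance in $(r+sh/16,\,r+sh/8]$. For suitable $c_1,c_2>0$, depending only on $d$, this fails with probability at most $Ce^{-c_2s}$. It is independent of the points in $B_r(x)$. We take $\eps$ so small that $\delta\le c_2/12$.

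\vspace{5pt}\noindent{\bf Step 2: A good event.} Consider the following properties.
\begin{enumerate}
\item[(G1)] At every scale $s$, each $s$-thin $x$ with $j(x,s)\ge1$ is $s$-regular and has $j(x,s)\le\eps^2s$.
\item[(G2)] Each $s_1$-thin point is $s_1$-regular.
\item[(G3)] No two $s_1$-thin points are at a distance in $[r/10,10r]$.
\end{enumerate}
For small $\alpha_0$ we have $\sum_{j>\eps^2s}(\alpha/\eps)^{j-1}\le2e^{-c_2s}$. By \eqref{eq:thin}, (G1) therefore fails with probability at most $C\Theta e^{-c_2s_0/2}$. By \eqref{eq:top}, (G2) holds w.h.p. If $x,y$ violate (G3), then $B_{r-\eps s_1h}(y)\setminus B_r(x)$ contains at most $2\eps^3\Lambda$ points, while its mean is at least $c\Lambda$ with $c=c(d)$. This has probability at most $e^{-c\Lambda/2}$, independently of whether $x$ is thin. There are $O(\Lambda^d)$ choices of $y$ for each $x$, so \eqref{eq:top} shows that (G3) holds w.h.p.

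In case (b) we have $\Theta\to0$, and by \eqref{eq:thin} we may also assume:
\begin{enumerate}
\item[(G4b)] No $s_0$-thin $x$ has $j(x,s_0)\ge1$.
\end{enumerate}
In case (a) we assume instead:
\begin{enumerate}
\item[(G4a)] No $16s_0$-thin $x$ has $j(x,16s_0)\ge2$. No $x\in\mathbb G$ sees more than $\alpha_0\Lambda$ points of depth in $[-2s_0,s_0]$. Finally, $r\le R_k\le r+s_0h$.
\end{enumerate}
The first part of (G4a) fails with probability $O(\alpha)\to0$, by \eqref{eq:thin}. The second fails with probability at most $|\mathbb G|(C/\Lambda)^{\alpha_0\Lambda}\to0$. By Theorem \ref{thm:cover}, if we take $\lambda$ very negative and then $s_0$ large, the limiting probability that the third part or (G1) fails is as small as we wish.

It remains to show that these properties yield a splitting at radius $r$ in case (b), and at radius $R_k$ in case (a).

\vspace{5pt}\noindent{\bf Step 3: Coloring near thin points.} By (G3), the $s_1$-thin points form clusters of diameter less than $r/10$, which are more than $10r$ apart. Fix a cluster. Let $s$ be the smallest scale at which it contains a thin point, and let $x$ be such a point. We will color some points of $B_{2r}(x)$ so that every color covers $B_r(x)$.

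Let $j:=\max(j(x,s),0)$. Call the $k-j$ points nearest to $x$ \emph{anchors}, and give them distinct colors. Each has depth at least $s$. To an anchor of depth in $[s'/2,s')$, where $s<s'\le s_1$ is a scale, we assign the scale $s'$. To an anchor of depth at least $s_1$ we assign $s_1$. To the $j$ colors without an anchor we assign $s$.

At most $\max(j(x,s'),0)$ colors are assigned a scale $s'<s_1$, and at most $k$ are assigned $s_1$. By (G1) and (G2), each scale $s'$ in use is assigned to at most $\eps^2s'$ colors, and $x$ is $s'$-regular. Since $(d+2)\eps^2\le c_1$, we can give each color its own $(r,s'h/8)$-fence from the range of distances belonging to its scale $s'$. This remains possible if any $(d+1)j$ points are set aside first. By Lemma \ref{lem:fence}, an anchor and its fence cover $B_r(x)$. If $j\ge1$, the colors without anchors must still cover $U:=B_{sh}(x)$.

\vspace{3pt}\noindent\underline{The case $s>s_0$:} No grid point within distance $r$ of $x$ is $(s/2)$-thin. Hence every $y\in U$ has at least $k+\eps s/2$ points within distance $r-\eps sh/4$. For a point $p$, consider the open half-space
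\[
A_p:=\{y:|y-p|^2-|y-x|^2+s^2h^2<r^2\}.
\]
Clearly $A_p\cap U\subset B_r(p)$. Since $s^2h^2\le\eps^2rsh<\eps rsh/4$, we also have $B_{r-\eps sh/4}(p)\subset A_p$. So every $y\in U$ lies in at least $\eps s/2\ge(d+1)j$ half-spaces of non-anchors. By Helly's theorem, applied to the convex sets $U\setminus A_p$, some family of at most $d+1$ of these half-spaces covers $U$. We remove it and repeat, and obtain $j$ disjoint families that cover $U$. We give them to the $j$ colors, and choose the fences afterwards.

\vspace{3pt}\noindent\underline{The case $s=s_0$:} By (G4b) we are in case (a). By (G4a), $j=1$ and all $k-1$ anchors have depth at least $16s_0$. Their fences therefore lie outside $B_{r+2s_0h}(x)$. We give the last color all the non-anchors in this ball, which include its fence. Every $y\in U$ has $k$ points within distance $R_k\le r+s_0h$, and one of them is not an anchor. So the last color covers $U$ at radius $R_k$.

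In both cases, at most $C(d)\alpha_0\Lambda$ points have been colored for this cluster.

\vspace{5pt}\noindent{\bf Step 4: Coloring elsewhere.} Partition $\T^d$ into cubes of diameter between $\eps^3r/8$ and $\eps^3r/4$. In each cube with at least $k$ uncolored points, use all $k$ colors on them. Let $y$ lie outside the balls $B_r(x)$ of Step 3. Its nearest grid point $y'$ is not $s_1$-thin, so $B_{r-\eps^3r/2}(y')$ contains at least $\eps^3\Lambda/2$ points. At most $C(d)\alpha_0\Lambda$ of them were colored in Step 3. This ball meets $O(\eps^{-3d})$ cubes, all contained in $B_r(y)$. For small $\alpha_0$, one of these cubes had $k$ uncolored points, so every color covers $y$. The remaining points are colored arbitrarily. \qed

\subsection{Splitting for large $k$}
\begin{proof}[Proof of Theorem \ref{thm:split}(c)]
We have $\sigma(\varphi,0)=\omega_d/\int\varphi$. Averaging over the translates of a nearly optimal periodic covering gives $\int\varphi\ge\omega_d/\vartheta_d$ for all $\varphi\in\cF$. If $m_L$ is the least number of unit balls covering $[0,L]^d$, then $m_L^{-1}\mathbf 1_{[-1,L+1]^d}\in\cF$ and $\omega_dm_L/L^d\to\vartheta_d$. Hence $\sigma_d(0)=\vartheta_d$. For $\beta=0$, Theorem \ref{thm:cover} gives $n\omega_dR_k^d/k\to1$. So only the first assertion remains.

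Let $\Lambda\approx tk$, and let $X_\varphi(x):=\sum_{p\in\cP_n}\varphi((p-x)/r)$. Then
\begin{equation}\label{eq:laplace}
\E e^{-yX_\varphi(x)}=\exp\Big(-\frac\Lambda{\omega_d}\int(1-e^{-y\varphi})\Big).
\end{equation}

\noindent\underline{Lower bound:} Each cover contributes at least $1$ to $X_\varphi(x)$, so a splitting forces $X_\varphi(x)\ge k$ for all $x$. Suppose that $z:=t/\sigma(\varphi,\beta)<1$. If $\beta=0$, then $X_\varphi(0)/k\to z$ in probability. If $\beta>0$, then $\frac t{\omega_d}\int(1-e^{-y\varphi})-yz\le z\beta$ for all $y>0$. Cram\'er's theorem then gives $\prob(X_\varphi(0)<k)\ge n^{-z-o(1)}$, and there are $n^{1-o(1)}$ points $x$ for which the $X_\varphi(x)$ are independent. In both cases, w.h.p.\ there is no splitting. For large $t$ a splitting does exist w.h.p., since all cubes of a partition with diameter in $[r/2,r]$ contain $k$ points. Hence $\sigma_d(\beta)<\infty$.

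\vspace{3pt}\noindent\underline{Upper bound:} Let $t>\sigma_d(\beta)$. By \eqref{eq:laplace} and Markov's inequality, $\prob(X_\varphi(x)<k)=o(1/n)$ for each $\varphi\in\cF$. Fix $\eta>0$ and an integer $L$, and let $m=\lceil1/\eta\rceil+1$. Choose $r$ so that $1/(\eta r)$ is a multiple of $L$, and divide $\T^d$ into cells of side $\eta r$. A \emph{box} is any cube of $L^d$ cells, and its \emph{halo} is the concentric cube of $(L+2m)^d$ cells. A \emph{pattern} is a set of cells in the halo whose union comes within distance $r$ of every point of the box. Taking one point from each cell of a pattern covers the box at radius $r':=(1+\eta\sqrt d)r$.

For a given box, maximize $\sum_Az_A$ over weights $z_A\ge0$ on the patterns, subject to $\sum_{A\ni Q}z_A\le|\cP_n\cap Q|$ for each cell $Q$. By duality, the optimum equals the minimum of $\sum_Q\varphi_Q|\cP_n\cap Q|$ over the polyhedron
\[
\Big\{(\varphi_Q)\ge0:\ \sum_{Q\in A}\varphi_Q\ge1\text{ for every pattern }A\Big\}.
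\]
This polyhedron does not depend on $n$, and the minimum is attained at one of its finitely many vertices. Each vertex, viewed as a step function in units of $r$, belongs to $\cF$, because the halo cells occupied by a covering set form a pattern. There are $O(n)$ boxes, so w.h.p.\ the optimum is at least $k$ for all of them.

Divide the optimal weights by $(L+2m)^d$ and round down. Each cell lies in $(L+2m)^d$ halos, so the resulting patterns, for all boxes together, can be realized by disjoint sets of points. The boxes form $L^d$ tilings of $\T^d$, and each tiling yields $k(L+2m)^{-d}-O(1)$ covers. For large $L$ we thus have at least $k/(1+\eta)$ disjoint covers at radius $r'$. Since $\sigma_d$ is nondecreasing, we may apply this with $\lceil(1+\eta)k\rceil$ in place of $k$. Letting $\eta\to0$ and $t\downarrow\sigma_d(\beta)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}(a), ``only if'']
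Pass to a subsequence with $\alpha_*\to a>0$. If $a=1$ we apply part (c), since $\vartheta_d>1$. So let $a<1$, and take $r=r_*$ and $h=r/\Lambda\asymp\ell$.

Let $E_x$ be the event that $B_{r-60h}(x)$ contains exactly $k-2$ points, and that the annulus $S_x:=B_{r+60h}(x)\setminus B_{r-60h}(x)$ is empty. Then $\prob(E_x)\ge c\psi$, and $x\in\cV_r$ on $E_x$. The event $\cV_r\subset B_{3r}(x)$ is independent of $E_x$, and has probability at least $\prob(R_k\le r)\ge c$. By Lemma \ref{lem:two}, the probability that $E_x$ holds and $\cV_r$ meets $B_{3r}(x)\setminus B_r(x)$ is $o(\psi)$. By Lemmas \ref{lem:one} and \ref{lem:two},
\[
\prob\Big(E_x,\ \min_{B_r(x)}N_r<k-m\Big)\le C\psi\sum_{z\in\mathbb Z^d}\min(e^{-c|z|},\alpha^m),
\]
and the sum is small for a large constant $m$. Hence, with probability at least $c\psi$, the event $E_x$ holds, $N_r\ge k-m$ on $B_r(x)$, and $N_r\ge k$ elsewhere.

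Let $G_x$ be the event that the points outside $S_x$ form such a configuration, while $S_x$ contains exactly the following points:
\begin{itemize}
\item five points at distance in $[r-2h,r-h]$ from $x$, whose directions are within $1/120$ of the five fifth roots of unity in a fixed plane;
\item $m$ fences, at distances in $(r+10h,r+20h]$.
\end{itemize}
The annulus and all the prescribed regions have mean counts of order one, so $\prob(G_x)\ge c\psi$.

On $G_x$ the torus is $k$-covered. Indeed, every closed half-plane through the origin contains two of the roots, so the five balls cover $B_{60h}(x)$ twice. The fences cover the rest of $B_r(x)$ at least $m$ times. However, only the $k-2$ inner balls and the five balls meet $B_{10h}(x)$. No two of the five cover it, since both miss the point $x-10he$, where $e$ is the unit bisector of their roots. So there are at most $k-1$ disjoint covers, and $R_k\le r<\Rs$.

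Let $X:=\sum_{x\in\mathbb L}\mathbf 1_{G_x}$. Then $\E X\ge c$. Since $G_x\subset\{N_r(x)<k+4\}$, the bound \eqref{eq:pairs} for $k+4$, and independence of these larger events at distance over $4r$, give $\E X^2\le C$. Therefore $\prob(\Rs>R_k)\ge\prob(X>0)\ge c$.
\end{proof}

\subsection{Homological connectivity for the $k$-fold cover}
We now prove Theorem \ref{thm:hom}. For $i=d-1,d$, coverage implies $\cH_{i,r}^{(k)}$. Conversely, if $\lambda$ is very negative, the proof of Theorem \ref{thm:poisson} shows that $\cV_r$ is disconnected with probability close to one. Then $H_d(B_r^{(k)})=0$, and $H_d(\T^d,B_r^{(k)})\cong H^0(\cV_r)$ has dimension at least two, so both events fail. From now on, $i\le d-2$.

\begin{lem}\label{lem:positive}
Let $\alpha\le1/2$. Under the Palm law of a critical point with value $\rho\in(r,2r]$ and index $1\le\mu\le d-1$, the map $H_{\mu-1}(\{f<\rho\})\to H_{\mu-1}(\{f\le\rho\})$ is an isomorphism with probability at least $1-C\alpha$.
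\end{lem}
\begin{proof}
Move the critical point to the origin, and rescale so that $\rho=1$. Let $g$ be the least number for which there are $d+1$ disjoint $(1,g)$-fences, and let $\eps:=\min(3g,1/4)$. Then $\Lambda\eps$ has an exponential tail.

Let $\phi$ be the least distance from the origin to the affine hull of a facet of $\cX$. We claim that $\prob(\phi\le y)\le Cy$. For $m=2$ we have $\phi=1$. For $m\ge3$, the distance to a facet is at least a constant times the absolute determinant of its $m-1$ vertices in $\R^{m-1}$. For independent uniform unit vectors, this determinant is the product of the independent distances from each vector to the span of the previous ones. The last factor has a bounded density near zero, and the others have finite inverse moments. This proves the claim.

Consider four events:
\begin{enumerate}
\item[(B1)] $\eps=1/4$.
\item[(B2)] Some interior point has $|p|\ge1-\eps$.
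\item[(B3)] $\phi\le2\eps$.
\item[(B4)] Some set $A$ of at most $d$ points, all with $1\le|p|\le1+\eps$, contains a point $q$ with
\[
0<|q|-1\le3d\eps^2/\phi\quad\text{and}\quad\operatorname{dist}\big(q,\operatorname{span}(A\setminus\{q\})\big)\le6d\eps/\phi .
\]
\end{enumerate}
The first three have probabilities at most $Ce^{-c\Lambda}$, $Ck/\Lambda$ and $C/\Lambda$. For (B4), apply the Mecke formula to the exterior points of $A$, noting that adding points can only decrease $\eps$. The span lies in a hyperplane, so
\[
\prob(\text{B4}\mid\cX)\le C\,\E\Big\{(1+\Lambda\eps)^{d-1}\cdot\frac{\Lambda\eps^2}\phi\cdot\frac\eps\phi\ \Big|\ \cX\Big\}\le\frac C{(\Lambda\phi)^2}.
\]
Hence $\prob(\text{B4})\le\E\min(1,C(\Lambda\phi)^{-2})\le C/\Lambda$. Assume from now on that none of the four events occurs.

Let $U:=B_\eps(0)$ and $V:=U\cap\{f\ge1\}$. Each point of $\partial U$ lies in at least $I+d+1\ge k$ open unit balls, so $V$ is a compact subset of the interior of $U$. We show that $V$ is contractible.

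Fix $x\in U\setminus\{0\}$, and let $A$ be the set of points at distance exactly $1$ from $x$. It contains no interior point. It has at most $d$ elements, because circumradii are distinct. It does not contain all of $\cX$: otherwise $2\ip px=|x|^2$ on $\cX$, and averaging with the barycentric coordinates of the origin gives $x=0$. We claim that some vector $\xi$ satisfies
\begin{equation}\label{eq:field}
\ip\xi x<0\qquad\text{and}\qquad\ip\xi{x-p}>0\quad\text{for all }p\in A .
\end{equation}
If not, Gordan's alternative gives $w_0,w_p\ge0$ with $\sum_Aw_p=1$ and $\sum_Aw_p(x-p)=w_0x$. Taking the inner product with $x$ gives
\[
\sum_Aw_p(|p|^2-1)=(1-2w_0)|x|^2 .
\]
Therefore $w_0\le1/2$, $|\sum w_pp|\le\eps$, and $\sum w_p(|p|-1)\le\eps^2/2$. Since $A\cap\cX$ lies in a facet, some unit vector $e$ has $\ip ep\ge\phi$ on $A\cap\cX$. If $w$ is the total weight of the exterior points, then $\eps\ge\ip e{\sum w_pp}\ge\phi-3w$. As $\phi>2\eps$, some exterior $q\in A$ has $w_q\ge\phi/(6d)$. This gives (B4), a contradiction.

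The conditions \eqref{eq:field} are convex in $\xi$, and persist near $x$. A partition of unity thus gives a smooth vector field on $U\setminus\{0\}$ satisfying them, which we normalize by $\ip\xi x=-|x|^2$. Its flow contracts $U$ to the origin, and never enters any of the open unit balls. Hence it preserves $V$, and contracts $V$ to $0\in V$.

By Alexander duality, $H_\mu(U,U\setminus V)\cong\check H^{d-\mu}(V)=0$. By Theorem \ref{thm:morse}, the group $H_\mu(\{f\le1\},\{f<1\})$ is generated by relative cycles in $U$. Their boundaries therefore vanish in $H_{\mu-1}(U\setminus V)$, and so in $H_{\mu-1}(\{f<1\})$. The lemma follows from the long exact sequence of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom} -- above the threshold]
By Lemma \ref{lem:center}, $\alpha^{d-i}\Theta\to0$. Along subsequences with $\alpha>1/2$ we have $\lambda\to\infty$, and Theorem \ref{thm:cover} applies. So assume that $\alpha\le1/2$. W.h.p.\ $R_k\le2r$. By \eqref{eq:palm} and \eqref{eq:pj}, the mean number of critical points of index $\mu$ with value in $(r,2r]$ is at most
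\[
C\sum_{m=2}^{d+1}n\Lambda^{m-2}\alpha^{m-1-\mu}p_{k-1}(\Lambda)\le C\alpha^{d-\mu}\Theta .
\]
So w.h.p.\ there are none of index $i$. By Lemma \ref{lem:positive}, the mean number of those of index $i+1$ that change $H_i$ is also $O(\alpha^{d-i}\Theta)$. By Theorem \ref{thm:morse}, no other critical point changes $H_i$. Hence w.h.p.\ the map $H_i(B_s^{(k)})\to H_i(\T^d)$ is an isomorphism for all $s\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom} -- below the threshold]
Let $k':=k-d+i\ge1$, and mark by primes the quantities defined with $k'$ in place of $k$. Then $\Theta'\asymp\alpha^{d-i}\Theta\to\infty$. Let $h=r/\Lambda$ and $K=5d$, and let $e_0,\ldots,e_d\in\mathbb S^{d-1}$ be the vertices of a regular simplex. For $x\in\T^d$, put
\[
\rho:=\min\{t\ge r:N_t(x)\ge k'-1\},\qquad s:=\rho+7Kh .
\]
Let $G_x$ be the event that $N_r(x)<k'$, that $\rho\le3r/2$, and that $B_{s+6Kh}(x)\setminus B_\rho(x)$ contains exactly the following points:
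\begin{itemize}
\item points $q_0,\ldots,q_d$ at distance in $[s-2h,s-h]$ from $x$, with the direction of $q_j$ within $1/(2d)$ of $e_j$;
\item $d+1$ fences, at distances in $(s+Kh,s+2Kh]$.
\end{itemize}
By Lemma \ref{lem:tail} and \eqref{eq:pj}, the first two conditions hold with probability $\approx\psi'$. Given $\rho$ and the points in $B_\rho(x)$, the remaining points are Poisson, so the third condition has conditional probability at least $c$. The event $G_x$ depends only on the points in $B_{2r}(x)$. By \eqref{eq:pairs} for $k'$, the sum $\sum_{x\in\mathbb L}\mathbf 1_{G_x}$ has mean at least $c\Theta'$ and variance at most $C\Theta'$. So w.h.p.\ some $G_x$ occurs.

Assume $G_x$, and let $U:=B_{6Kh}(x)$ and $V:=U\cap\cV_s$. At radius $s$, the balls around the $k'-1$ points of $B_\rho(x)$ contain $U$. With the fences, they give $\partial U\subset B_s^{(k)}$. The open balls around the $q_j$ cover $U$: every $y\in U$ has $\ip{q_j-x}{y-x}\ge0$ for some $j$, and then $|q_j-y|^2\le(s-h)^2+36K^2h^2<s^2$.

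A point of $V$ lies in at most $d-i$ of the balls $B_s(q_j)$. Let $\Sigma$ be the $(d-i-1)$-skeleton of the standard $d$-simplex. Normalizing the vector $((s-|y-q_j|)_+)_{j=0}^d$ defines a continuous map $\pi:V\to\Sigma$. For $z\in\Sigma$, let $\iota(z):=x+Kh\sum_jz_je_j$. If $z_j=0$, then
\[
|q_j-\iota(z)|\ge s-2h+\frac{Kh}{2d}>s .
\]
No fence ball contains $\iota(z)$, so $\iota$ maps $\Sigma$ into $V$. Moreover, $\pi\circ\iota$ maps each face into itself, and is therefore homotopic to the identity. As $1\le d-i-1\le d-1$, we have $H^{d-i-1}(\Sigma)\ne0$, and hence $H^{d-i-1}(V)\ne0$.

Identify $U/\partial U$ with $\mathbb S^d$. By Alexander duality, $\tilde H_i(\mathbb S^d\setminus V)\ne0$. Collapsing the complement of the interior of $U$ to a point gives maps
\[
U\setminus V\hookrightarrow B_s^{(k)}\longrightarrow(U\setminus V)/\partial U=\mathbb S^d\setminus V .
\]
Their composition is an isomorphism on $\tilde H_i$, because $i\le d-2$. Thus $\tilde H_i(U\setminus V)$ is nonzero and injects into $\tilde H_i(B_s^{(k)})$. Its image in $\tilde H_i(\T^d)$ is zero, since $U$ is a ball. As $s\ge r$, the event $\cH_{i,r}^{(k)}$ fails.
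\end{proof}

\end{document}
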